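\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}

\begin{document}

\title{\bf On Mason's unbounded denominator theorem in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\rho$ be a $2$-dimensional irreducible representation of
$SL(2,\mathbb{Z})$ whose projective level $M$ is finite and does not
divide $60$. Mason proved that nonzero holomorphic vector-valued modular
forms for $\rho$ with rational Fourier coefficients have \emph{unbounded
denominators}. We give a short proof, valid for each component separately,
which assumes only textbook facts about modular forms of level one. A
counterexample of least weight satisfies a second order differential
equation, and reading that equation modulo $M$ shows that $M$ divides $60$.
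\end{abstract}

\section{Introduction}

Let $\Gamma = SL(2,\mathbb{Z})$ act on the upper half-plane $\mathfrak{H}$,
and write $q=e^{2\pi i\tau}$ and
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Throughout,
$\rho:\Gamma\rightarrow GL(2,\mathbb{C})$ is an \emph{irreducible}
representation with
\[
\rho(T)=\mbox{diag}(e^{2\pi i m_1},\, e^{2\pi i m_2}),
\qquad 0\leq m_2<m_1<1.
\]
For an integer $k$, the space $\mathcal{H}(k,\rho)$ of holomorphic
vector-valued modular forms of weight $k$ comprises the holomorphic maps
$F=(f_1,f_2)^t:\mathfrak{H}\rightarrow\mathbb{C}^2$ such that
\begin{eqnarray}
F|_k\gamma &=& \rho(\gamma)F \qquad (\gamma\in\Gamma), \label{fe}\\
f_j &=& \sum_{n\geq 0}a_{n,j}\,q^{m_j+n} \qquad (j=1,2). \label{qexp}
\end{eqnarray}
Those with all $a_{n,j}\in\mathbb{Q}$ make up
$\mathcal{H}(k,\rho)_{\mathbb{Q}}$. The \emph{projective level} $M$ is the
order of the image of $\rho(T)$ in $PGL(2,\mathbb{C})$. It is finite exactly
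when $m_1-m_2$ is rational, and it is then the denominator of $m_1-m_2$.

\medskip
Consider a series $q^m\sum_{n\geq 0}a_nq^n$ with $m$ and all $a_n$ rational.
It has \emph{unbounded denominators} if the $a_n$ have no common
denominator. For a prime $p$ with valuation $\nu_p$, we call the series
\emph{$p$-bounded} if the numbers $\nu_p(a_n)$ are bounded below. Our
purpose is to give a simple proof of the following result, which is the
main Theorem of Mason's paper \cite{M3}.

\medskip
\noindent
{\bf Theorem 1} Assume that $M$ is finite and is not a divisor of $60$, and
let $p$ be any prime with $\nu_p(M)>\nu_p(60)$. If
$0\neq F\in\mathcal{H}(k,\rho)_{\mathbb{Q}}$, then neither component of $F$
is $p$-bounded. In particular, \emph{each} component has unbounded
denominators.

\medskip
We comment on the earlier proofs. The one in \cite{M3} starts from the
structure theorem of \cite{M2}, \cite{MM}, according to which
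$\bigoplus_k\mathcal{H}(k,\rho)$ is free over $\mathbb{C}[E_4,E_6]$ on a
form $F_0$ and its modular derivative. The valuations of the coefficients of
$F_0$ are found by induction from the Fuchsian recursion, using divisibility
relations between $M$ and the order of $\rho(T)$. A rational version of the
structure theorem, an estimate for multiples of $F_0$, and an elimination
argument then show that the two components of a general $F$ cannot both be
$p$-bounded.

Franc and Mason \cite{FM} went on to settle the nonmodular cases with
$M\,|\,60$ as well. They also start from the structure theorem. They express
$F_0$ by hypergeometric series, apply Dirichlet's theorem on primes in
progressions, and reach a general $F$ through a result on differential
ideals of $\mathbb{Q}[E_4,E_6]$. Calegari, Dimitrov and Tang
(\cite{CDT}, Section 7.3) proved Mason's unbounded denominator conjecture in
all dimensions, by much deeper methods.

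\medskip
The proof given here has two steps. First, in place of $F_0$ we take a form
of least weight \emph{among the counterexamples}. Because three vectors in
$\mathbb{Q}^2$ are linearly dependent, this form satisfies a differential
equation $D^2F=\kappa E_4F$. So no structure theorem is needed, and nothing
has to be transferred from one form to another. Second, after division by a
power of $\eta$ the equation becomes
\[
M(M\theta^2u+d\,\theta u)=60\,d^2\,(q+9q^2+\cdots)\,u,
\]
where $\theta=q\frac{d}{dq}$, $(d,M)=1$, and $u$ is a nonzero $p$-bounded
power series. Comparing the powers of $p$ which divide the two sides ends
the proof. No Fourier coefficient of $F$ is computed, and the primes
$2,3,5$ need no special treatment.

\medskip
Several ingredients are borrowed. The Wronskian bound in Lemma
\ref{wronskian} is from \cite{M1}, and the equation $D^2F_0=\kappa E_4F_0$
is in \cite{M2}. Lowering the weight by dividing by a scalar form is a
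device used in \cite{MM}, and \cite{FM} uses the fact that division by
$\Delta$ preserves bounded denominators. The normal form (\ref{normal}) and
the substitution leading to it are known; see for example \cite{SS}. We
prove what we need of these results. Our contribution is to run the descent
inside the class of counterexamples, and to replace the study of individual
coefficients by one divisibility argument.

\medskip
Section 2 lists the classical facts that we assume and bounds the weight
from below. The two steps occupy Sections 3 and 4, and Section 5 discusses
the scope of the argument.

\section{Background}

Put $\theta=q\frac{d}{dq}$, $\eta=q^{1/24}\prod_{n\geq 1}(1-q^n)$,
$\Delta=\eta^{24}$, and
\begin{gather*}
E_2=1-24\sum_{n\geq 1}\sigma_1(n)q^n,\qquad
E_4=1+240\sum_{n\geq 1}\sigma_3(n)q^n,\\
E_6=1-504\sum_{n\geq 1}\sigma_5(n)q^n.
\end{gather*}
We assume the following standard facts (see, e.g., \cite{Z}).

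\begin{itemize}
\item[(i)] $E_4,E_6,\Delta$ are modular forms on $\Gamma$ of weights
$4,6,12$. The form $1728\Delta=E_4^3-E_6^2$ has no zero in $\mathfrak{H}$,
so $E_4$ and $E_6$ have no common zero. A holomorphic modular form on
$\Gamma$ of negative weight is $0$.

\item[(ii)] $24\,\theta\eta=E_2\eta$ and $12\,\theta E_2=E_2^2-E_4$.

\item[(iii)] The modular derivative $D_k=\theta-\frac{k}{12}E_2$ satisfies
$(D_kf)|_{k+2}\gamma=D_k(f|_k\gamma)$ for $\gamma\in\Gamma$ and $f$
holomorphic on $\mathfrak{H}$.
\end{itemize}

By (iii), $D_k$ maps $\mathcal{H}(k,\rho)$ into $\mathcal{H}(k+2,\rho)$. In
weight $k$ we abbreviate $D_k$ to $D$ and $D_{k+2}D_k$ to $D^2$.

\medskip
From here on $M$ is finite. Since $\Gamma$ is generated by two elements of
orders $4$ and $6$, we have $(\det\rho)^{12}=1$. Hence
$12(m_1+m_2)\in\mathbb{Z}$, and so $m_1,m_2\in\mathbb{Q}$.

\begin{lemma}\label{wronskian}
Let $0\neq F=(f_1,f_2)^t\in\mathcal{H}(k,\rho)$. Then $f_1$, $f_2$ and $DF$
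are nonzero, and $k\geq -1$.
\end{lemma}
{\bf Proof} By (\ref{fe}), the values of $F$ span a nonzero
$\rho(\Gamma)$-invariant subspace of $\mathbb{C}^2$. By irreducibility they
span $\mathbb{C}^2$, so $f_1,f_2\neq 0$. Let $\alpha_jq^{\mu_j}$ be the
leading term of $f_j$. As $\mu_j\equiv m_j$ (mod $\mathbb{Z}$), we have
$\mu_1\neq\mu_2$. Therefore
\[
W=\det(F,DF)=\alpha_1\alpha_2(\mu_2-\mu_1)q^{\mu_1+\mu_2}+\cdots
\]
is nonzero, and hence so is $DF$. Finally
$W|_{2k+2}\gamma=\det\rho(\gamma)\,W$, so $W^{12}$ is a nonzero holomorphic
modular form on $\Gamma$ of weight $24(k+1)$. By (i), $k\geq -1$.
$\hfill\Box$

\section{A counterexample of least weight}

Fix a prime $p$ and an index $\ell\in\{1,2\}$, and define
$\mathbb{Q}$-linear spaces
\[
\mathcal{B}_k=\{F\in\mathcal{H}(k,\rho)_{\mathbb{Q}}\ |\
f_\ell\ \mbox{is $p$-bounded}\}.
\]
The series $E_2,E_4,E_6$ and $q^{-1/24}\eta$ are \emph{units} in
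$\mathbb{Z}[[q]]$. So multiplication or division by any of
$E_2,E_4,E_6,\eta,\Delta$ preserves both rationality of coefficients and
$p$-boundedness. The same is true of $\theta$, because the exponents are
rational with a common denominator, and hence of $D$. We use these
observations without further mention.

\begin{propn}\label{descent}
Suppose that the spaces $\mathcal{B}_k$ are not all zero. Then there is a
least $k$ with $\mathcal{B}_k\neq 0$, and for this $k$ each nonzero
$F\in\mathcal{B}_k$ satisfies
\begin{equation}\label{mlde}
D^2F=\kappa E_4F
\end{equation}
for some constant $\kappa$.
\end{propn}
{\bf Proof} A least $k$ exists by Lemma \ref{wronskian}. The three forms
$E_4^2F$, $E_6DF$, $E_4D^2F$ lie in $\mathcal{B}_{k+8}$. Their coefficient
vectors $(a_{0,1},a_{0,2})\in\mathbb{Q}^2$, in the notation of
(\ref{qexp}), are linearly dependent. Thus there are $a,b,c\in\mathbb{Q}$,
not all zero, such that
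\[
G=aE_4^2F+bE_6DF+cE_4D^2F
\]
has $a_{0,1}=a_{0,2}=0$. Then $G/\Delta$ is holomorphic on $\mathfrak{H}$
and has expansions of the shape (\ref{qexp}), so
$G/\Delta\in\mathcal{B}_{k-4}=0$. Hence $G=0$.

If $b\neq 0$, this gives
\[
\frac{DF}{E_4}=-\frac{aE_4F+cD^2F}{bE_6}.
\]
Since $E_4$ and $E_6$ have no common zero, $DF/E_4$ is holomorphic on
$\mathfrak{H}$. It too has expansions of the shape (\ref{qexp}), so
$DF/E_4\in\mathcal{B}_{k-2}=0$, contrary to Lemma \ref{wronskian}.

Therefore $b=0$ and $aE_4F+cD^2F=0$. Here $c\neq 0$, since otherwise $a=0$
as well. Take $\kappa=-a/c$. $\hfill\Box$

\section{Proof of Theorem 1}

Let $\nu_p(M)>\nu_p(60)$, and suppose that some nonzero form with rational
coefficients has a $p$-bounded component, say the $\ell$th. Proposition
\ref{descent} provides a nonzero $F\in\mathcal{B}_k$ satisfying
(\ref{mlde}). Write its components as $f_j=\eta^{2k+2}y_j$. The two
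identities in (ii) give, in turn,
\[
\eta^{-2k-2}D^2f_j
=\Big(\theta-\frac{E_2}{12}\Big)\Big(\theta+\frac{E_2}{12}\Big)y_j
=\theta^2y_j-\frac{E_4}{144}\,y_j.
\]
So with $\lambda=\kappa+\frac{1}{144}$, equation (\ref{mlde}) reads
\begin{equation}\label{normal}
\theta^2y_j=\lambda E_4y_j\qquad (j=1,2).
\end{equation}

Each $y_j$ is nonzero by Lemma \ref{wronskian}; let $s_j$ be its leading
exponent. The leading terms in (\ref{normal}) give $s_1^2=s_2^2=\lambda$.
Moreover $s_1-s_2\equiv m_1-m_2\not\equiv 0$ (mod $\mathbb{Z}$), so
$s_2=-s_1$. Thus $s=s_\ell$ satisfies
\[
2s=\pm(s_1-s_2)=d/M,\qquad d\in\mathbb{Z},\quad (d,M)=1.
\]

Since $y_\ell$ is nonzero and $p$-bounded, we may multiply $F$ by a power of
$p$ so that $y_\ell=q^su$, where $u$ is a power series with $p$-integral
coefficients and $u\not\equiv 0$ (mod $p$). Now (\ref{normal}) says that
$(\theta+s)^2u=s^2E_4u$, that is,
\[
\theta^2u+2s\,\theta u=s^2(E_4-1)u.
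\]
Multiplying by $M^2$, and using $240M^2s^2=60d^2$, we obtain
\begin{equation}\label{key}
M(M\theta^2u+d\,\theta u)=60\,d^2\,u\sum_{n\geq 1}\sigma_3(n)q^n.
\end{equation}

Every coefficient on the left has valuation at least $\nu_p(M)$. On the
right, $p\nmid d$ because $p\,|\,M$, and
$u\sum\sigma_3(n)q^n=u\cdot(q+9q^2+\cdots)$ is nonzero modulo $p$ because
$\mathbb{F}_p[[q]]$ is a domain. So some coefficient on the right has
valuation exactly $\nu_p(60)$. Hence $\nu_p(M)\leq\nu_p(60)$. This
contradiction proves Theorem 1. $\hfill\Box$

\section{Concluding remarks}

If $M\,|\,60$ then $60(m_1-m_2)$ and $60(m_1+m_2)$ are both integers, so
$\rho(T)^{120}=1$. Theorem 1 therefore applies whenever the order of
$\rho(T)$ is finite and does not divide $120$. This is the case announced in
the abstract of \cite{M3}.

\medskip
The proof also works for Fourier coefficients in a number field $K$. One
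extends $\nu_p$ to $K$ using any prime $\mathfrak{p}$ above $p$, takes
$a,b,c\in K$ in Section 3, and in Section 4 scales by a power of a
uniformizer and reduces modulo $\mathfrak{p}$.

\medskip
Equation (\ref{key}) shows that the number $60$ arises as $240/4$, where
$240$ is the coefficient of $q$ in $E_4$. It also shows the limit of the
method: when $M\,|\,60$ the comparison gives no contradiction at any prime.
Those finitely many projective levels lie outside Theorem 1, and for them we
refer to \cite{FM}.

\end{document}
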